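\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A (Dini condition and V.S.S.)}
\newtheorem*{thmB}{Theorem B (formation of a R.B.)}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\bf An explicit barrier for the heat equation\\ with spatially degenerate absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u_\infty$ be the limit, as $k\to\infty$, of the solutions of $\partial_tu-\Delta u+h(x)u^p=0$ with initial data $k\delta_0$. Shishkov and V\'eron proved by an iterated energy method that $u_\infty$ is finite for $t>0$ if $h(x)\ge e^{-\omega(|x|)/|x|^2}$, where $\omega$ satisfies the Dini condition and a differential inequality. We obtain this theorem, with its $L^2$ estimate, from one explicit supersolution. The differential inequality is not needed for finiteness. We also give an elementary proof that the singularity persists when $\liminf_{x\to0}|x|^2\ln(1/h(x))>0$.
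\end{abstract}

\section{Introduction}

Let $p>1$, and let $h$ be continuous and positive in $\R^N\setminus\{0\}$ and bounded near $0$. We are concerned with nonnegative solutions of
\begin{equation}\label{eq}
Lu:=\partial_tu-\Delta u+h(x)u^p=0\quad\text{in }Q:=\R^N\times(0,\infty).
\end{equation}
Write $E(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. As in \cite{SV}, we assume throughout that $hE^p\in L^1(\R^N\times(0,T))$ for all $T>0$. For each $k>0$, equation \eqref{eq} then has a unique solution $u_k$ with initial data $k\delta_0$. It satisfies $0\le u_k\le kE$ and increases with $k$ (see \cite[Th.~6.12]{Ve}). Two behaviours of $u_\infty=\lim_{k\to\infty}u_k$ are of interest.

\smallskip\noindent
(i) $u_\infty$ solves \eqref{eq} in all of $Q$ and is singular only at $(0,0)$. It is then called a \emph{very singular solution} (V.S.S.).

\smallskip\noindent
(ii) $u_\infty(0,t)=\infty$ for all $t>0$. It is then called a \emph{razor blade} (R.B.).

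\smallskip
For $h\equiv1$ and $p<1+2/N$, the V.S.S. was found by Brezis, Peletier and Terman \cite{BPT}. Shishkov and V\'eron \cite{SV} studied potentials vanishing to infinite order at $0$. Their main result (Theorem C there) is that (i) occurs if
\begin{equation}\label{dini}
h(x)\ge e^{-\omega(|x|)/|x|^2}\quad(x\ne0),\qquad
\Phi(\tau):=\int_0^\tau\frac{\omega(s)}s\,ds<\infty\quad(\tau>0),
\end{equation}
where $\omega>0$ is nondecreasing and, for some $\alpha_0\in(0,2)$,
\begin{equation}\label{tech}
s\omega'(s)\le(2-\alpha_0)\omega(s)\quad\text{near }0.
\end{equation}
Under these hypotheses they also show that
\begin{equation}\label{SVest}
\int_{\R^N}u_\infty^2(x,t)\,dx\le C_1t\exp\Big[C_2\big(\Phi^{-1}(C_3t)\big)^{-2}\Big]\quad\forall t>0.
\end{equation}
Their proof couples an exterior and an interior energy inequality. It then descends through the levels $\exp\exp j$ and sums the times spent at each level. Marcus and Shishkov \cite{MS2} later obtained a maximal solution under the Dini condition, assuming that $\omega(s)/s^2$ is monotone and unbounded, and showed that the Dini condition is sharp. The elliptic analogues of the sufficiency result in \cite{MS1,Sh} are also proved by energy methods.

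We prove the following by the comparison principle alone.

\begin{thmA}
Let $\omega\ge0$ be nondecreasing and assume \eqref{dini}.

\smallskip\noindent
I. The function $u_\infty$ is locally bounded in $Q$, and it is a V.S.S.

\smallskip\noindent
II. Suppose also that, near $0$, $\omega$ is continuous and $\omega(s)\ge s^2$. Then \eqref{SVest} holds with $C_2=1$, $C_3=(p-1)/50$ and $C_1=C_1(N,p,\omega)$.
\end{thmA}

Condition \eqref{tech} says that $s^{\alpha_0-2}\omega(s)$ is nonincreasing near $0$, so it implies the hypothesis of II. Thus Theorem A contains the theorem of \cite{SV}. The dependence of $C_1$ on $\omega$ cannot be avoided; see Remark \ref{const}. The boundedness of $h$ near $0$ is no restriction on these bounds, since replacing $h$ by $\min\{h,1\}$ preserves \eqref{dini} and increases $u_k$.

The proof uses a supersolution of the form
\[
W(x,t)=M(t)\big(1+e^{-|x|^2/4r(t)^2}\big).
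\]
In the ball of radius $r$ the bump is concave, and diffusion allows $M$ to decay at a rate of order $r^{-2}$. Outside that ball, absorption sustains this rate provided $\ln M$ is at least of order $\omega(r)/r^2$. These two requirements suggest $dt\approx\omega(r)\,dr/r$. The Dini condition is what allows $r$ to start from $0$, and hence $M$ from $+\infty$.

The balance between diffusion in a small ball and absorption outside it already underlies \cite{SV}, and the work on extinction in \cite{KV,BS}. Barriers that are infinite on part of the parabolic boundary go back to Keller \cite{Ke}, Osserman \cite{Os} and Brezis and Friedman \cite{BF}. Our contribution is to express the balance by a single barrier, which removes both the energy estimates and the iteration.

The companion result of \cite{SV} also has a short proof. It concerns the stationary equation
\begin{equation}\label{stat}
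-\Delta V+h(x)V^p=0,\quad V\ge0\quad\text{in }\R^N\setminus\{0\}.
\end{equation}

\begin{thmB}
Assume $\liminf_{x\to0}|x|^2\ln(1/h(x))>0$.

\smallskip\noindent
I. For all $t>0$, $u_\infty(0,t)=\lim_{x\to0}u_\infty(x,t)=\infty$. For $x\ne0$, $u_\infty(x,t)$ increases with $t$ to a finite limit $U(x)$, and $U$ is the smallest solution of \eqref{stat} such that
\begin{equation}\label{large}
\limsup_{\rho\to0}\ \rho^N\min_{|x|=\rho}V(x)=\infty.
\end{equation}
II. If $h$ is a nondecreasing function of $|x|$, then $U$ is the smallest solution of \eqref{stat} that is not integrable near $0$ (on either side of $0$, if $N=1$).
\end{thmB}

The hypothesis in II is the one under which the razor blade theorem is proved in \cite[Section 4]{SV}. Theorem D in the introduction of \cite{SV} states II without it; for such general $h$ we prove minimality only in the class \eqref{large}. When $N=1$, nonintegrability must be required on both sides, as $V=U\chi_{\{x>0\}}$ shows.

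Section 2 contains the proof of Theorem A, and Section 3 that of Theorem B.

\section{The barrier and the very singular solution}

Solutions are continuous and satisfy the equation in the sense of distributions. We use two classical tools.

The first is the \emph{comparison principle}. Let $v,w\ge0$ be continuous on a closed cylinder, with $Lv\le0\le Lw$ inside and $v\le w$ on the parabolic boundary. If the base is unbounded, suppose that $v\to0$ uniformly as $|x|\to\infty$. Then $v\le w$, because $(v-w)_+$ is subcaloric. The decay condition holds for $u_k$, since
\begin{equation}\label{heat}
u_k(x,t)\le kE(x,t)\le k\min\big\{c_N|x|^{-N},\,(4\pi t)^{-N/2}\big\}.
\end{equation}

The second is the \emph{Keller--Osserman estimate}. Put $q=2/(p-1)$ and $\kappa=2q(N+2q+2)$. Let $0<\rho<|x|$ and suppose $h\ge\beta>0$ in $B_\rho(x)$. The function
\[
z(y)=(\kappa\rho^2/\beta)^{1/(p-1)}\big(\rho^2-|y-x|^2\big)^{-q}
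\]
satisfies $\Delta z\le\beta z^p$ in $B_\rho(x)$ and is infinite on the boundary. Since $u_k$ vanishes initially in this ball, comparison gives
\begin{equation}\label{KO}
u_k(x,t)\le\big(\kappa/\beta\rho^2\big)^{1/(p-1)}\quad\forall k,t>0.
\end{equation}
Solutions of \eqref{stat} obey the same bound. By \eqref{KO} and parabolic regularity, $u_\infty$ is always a solution away from the axis $x=0$, and $u_\infty(x,t)\to0$ as $t\to0$ for $x\ne0$.

\subsection{The barrier}

Let $\omega$ be as in Theorem A-II. Fix $R\in(0,1]$ such that $\omega$ is continuous and $\omega(s)\ge s^2$ on $(0,2R]$. Put $c=(p-1)/50$ and $t_0=\Phi(R)/c$. For $0<t\le t_0$ define
\[
r=r(t)=\Phi^{-1}(ct),\qquad I(r)=\int_r^{2R}\frac{\omega(s)}{s^3}\,ds,\qquad
M(t)=\big(R^{-2}e^{5I(r)}\big)^{1/(p-1)}.
\]
The function $r(t)$ is $C^1$ and increases from $0$ to $R$.

\begin{lemma}\label{barrier}
The function $W(x,t)=M(t)\big(1+e^{-|x|^2/4r(t)^2}\big)$ satisfies $LW\ge0$ in $B_R\times(0,t_0]$, and $M(t)\to\infty$ as $t\to0$.
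\end{lemma}

\begin{proof}
Since $r'=cr/\omega(r)$,
\[
\frac{M'}M=-\frac5{p-1}\,\frac{\omega(r)}{r^3}\,r'=-\frac1{10r^2}.
\]
Put $\sigma=|x|^2/4r^2$. Then $\partial_te^{-\sigma}\ge0$ and $-\Delta e^{-\sigma}=r^{-2}(N/2-\sigma)e^{-\sigma}$. Using $N\ge1$, we get
\begin{equation}\label{lin}
\partial_tW-\Delta W\ge\frac M{r^2}\Big[\Big(\frac25-\sigma\Big)e^{-\sigma}-\frac1{10}\Big].
\end{equation}
If $|x|\le r$, then $\sigma\le\frac14$. The bracket is at least $\frac3{20}\cdot\frac34-\frac1{10}>0$, so $LW\ge0$.

If $r<|x|<R$, the bracket is at least $-1$, so it suffices to show that $hM^{p-1}\ge r^{-2}$. The monotonicity of $\omega$ and the bound $\omega(s)\ge s^2$ give, respectively,
\[
I(r)\ge\int_{|x|}^{2|x|}\frac{\omega(s)}{s^3}\,ds\ge\frac{\omega(|x|)}{3|x|^2}
\qquad\text{and}\qquad I(r)\ge\ln\frac Rr.
\]
Hence $5I(r)\ge\omega(|x|)/|x|^2+2\ln(R/r)$, and \eqref{dini} yields $hM^{p-1}\ge r^{-2}$. The bound $I(r)\ge\ln(R/r)$ also shows that $M(0+)=\infty$.
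\end{proof}

\subsection{Proof of Theorem A}

For part I we may replace $\omega(s)$ by the larger function $s^2+s^{-1}\int_s^{2s}\omega$. It is continuous, nondecreasing and at most $s^2+\omega(2s)$, so it satisfies \eqref{dini}. We therefore assume the hypothesis of II from now on.

\medskip\noindent
\emph{Step 1: Pointwise bounds.}
By \eqref{KO} with $\rho=R/2$, there is $A=A(N,p,\omega)$ such that $u_k\le A$ on $\{|x|=R\}$ for all $k$ and $t$. Fix $\tau>0$. The solution $u_k(x,t+\tau)$ is bounded, so it lies below the supersolution $W+A$ for $t$ near $0$. It also does so on $\{|x|=R\}$. By comparison,
\[
u_k(x,t+\tau)\le2M(t)+A\quad\text{for }|x|\le R,\ 0<t\le t_0.
\]
As $\tau$ and $k$ are arbitrary,
\begin{equation}\label{in}
u_\infty(x,t)\le2M(\min\{t,t_0\})+A\quad\text{for }|x|\le R,\ t>0.
\end{equation}
In $\{|x|>R\}$ the function $Z=Ae^{t+R-|x|}$ satisfies $\partial_tZ-\Delta Z=(N-1)Z/|x|\ge0$. It dominates $u_k$ on the parabolic boundary, so
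\begin{equation}\label{out}
u_\infty(x,t)\le Ae^{t+R-|x|}\quad\text{for }|x|\ge R,\ t>0.
\end{equation}
Thus $u_\infty$ is locally bounded in $Q$, and it solves \eqref{eq} by monotone convergence. This proves I.

\medskip\noindent
\emph{Step 2: The $L^2$ estimate.}
Here $C$ denotes constants depending only on $N,p,\omega$. The Dini condition forces $\omega(0+)=0$, so by dominated convergence
\[
r^2I(r)=\int_1^{2R/r}\frac{\omega(r\theta)}{\theta^3}\,d\theta\to0\quad\text{as }r\to0.
\]
Also $ct=\Phi(r)\ge r^2/2$ for $t\le t_0$. Since $M\ge1$, the bounds \eqref{in} and \eqref{out} give, for $0<t\le t_0$,
\[
\int_{\R^N}u_\infty^2(x,t)\,dx\le CM(t)^2\le Ct\,r^{-2}e^{10I(r)/(p-1)}\le Ct\,e^{1/r^2}.
\]
This is \eqref{SVest}. For $t>t_0$, subcaloricity gives $\|u_k(\cdot,t)\|_{L^2}\le\|u_k(\cdot,t_0)\|_{L^2}\le C$, and \eqref{SVest} follows because $t/t_0\ge1$. \qed

\begin{remark}
The proof applies unchanged to nonnegative solutions dominated by the heat potential of a finite measure with compact support in $B_{R/2}$. This covers the regularized Dirac masses used in \cite[Section 3]{SV}.
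\end{remark}

\begin{remark}\label{const}
The introduction of \cite{SV} describes the constants in \eqref{SVest} as depending only on $N,p,\alpha_0$. The theorem proved in its Section 3 asserts that they are independent of $k$, and some dependence on $\omega$ is in fact necessary. Take $p<1+2/N$, $\omega(s)=\varepsilon s$, $\alpha_0=1$ and $h=e^{-\varepsilon/|x|}$. Then $\Phi^{-1}(C_3t)=C_3t/\varepsilon$, and $u_\infty\ge v$, where $v$ is the solution with $h\equiv1$ and initial data $\delta_0$. If the constants were independent of $\varepsilon$, letting $\varepsilon\to0$ would give $\int v^2(x,t)\,dx\le C_1t$. This contradicts $v(\cdot,t)\to\delta_0$.
\end{remark}

\begin{example}\label{ex}
Let $h=e^{-|x|^{-\alpha}}$ with $0<\alpha<2$, and $\omega(s)=s^{2-\alpha}$. Then $r^{2-\alpha}=(2-\alpha)ct$ and $I(r)\le r^{-\alpha}/\alpha$. So \eqref{in} and \eqref{out} give
\[
\ln\|u_\infty(\cdot,t)\|_{L^\infty}\le Ct^{-\alpha/(2-\alpha)}\quad\text{for small }t.
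\]
The corresponding power in \eqref{SVest} is $t^{-2/(2-\alpha)}$. By Remark \ref{sharp}, the power $t^{-\alpha/(2-\alpha)}$ is exact.
\end{example}

\section{Razor blades}

As in \cite{SV}, we bound the solution from below in a small ball. We choose $k$ according to the radius, so that the comparison problem is linear. This makes self-similar solutions and nonlinear large-time asymptotics unnecessary. Let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta$ in $B_1$.

\begin{lemma}\label{low}
There is $b=b(N)>0$ with the following property. If $k,r>0$ satisfy $h(x)\big(c_Nk|x|^{-N}\big)^{p-1}\le1$ for $0<|x|<r$, then
\[
u_k(x,t)\ge b\,k\,r^{-N}e^{-t-\lambda t/r^2}\quad\text{for }|x|\le r/2,\ t\ge r^2.
\]
\end{lemma}

\begin{proof}
By \eqref{heat}, $hu_k^{p-1}\le1$ in $B_r$. So $e^tu_k$ is a nonnegative supercaloric function there, with initial data $k\delta_0$. Hence
\[
e^tu_k(x,t)\ge k\,r^{-N}G(x/r,t/r^2),
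\]
where $G$ is the Dirichlet heat kernel of $B_1$ with pole at $0$. By Hopf's lemma, $G(\cdot,1)$ dominates a positive first eigenfunction $\varphi$. Therefore $G(y,s)\ge e^{-\lambda(s-1)}\varphi(y)$ for $s\ge1$, and the lemma follows.
\end{proof}

\noindent\emph{Proof of Theorem B.}

\smallskip\noindent
\emph{Step 1: Blow-up for small times.}
Choose $a>0$ such that $h(x)\le e^{-2a(p-1)/|x|^2}$ near $0$. Put $t_1=a/2\lambda$ and $j(r)=e^{a/r^2}$. If $r$ is small and $0<|x|<r$, then
\[
h(x)\big(c_Nj(r)|x|^{-N}\big)^{p-1}\le\big(c_N|x|^{-N}e^{-a/|x|^2}\big)^{p-1}\le1.
\]
Lemma \ref{low} therefore gives, for all small $r$,
\begin{equation}\label{blow}
u_{j(r)}(x,t)\ge e^{a/2r^2}\quad\text{for }|x|\le r/2,\ r^2\le t\le t_1.
\end{equation}
In particular $u_\infty(0,t)=\infty$ for $0<t\le t_1$.

\medskip\noindent
\emph{Step 2: Monotonicity in time.}
Fix $k>0$ and $\tau\in(0,t_1)$. Put $t_*=t_1-\tau$ and $v(x,t)=u_{j(r)}(x,t+\tau)$. For all small $r$, \eqref{heat} and \eqref{blow} show that $u_k\le v$ on
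\[
\{|x|=r/2\}\times[0,t_*]\qquad\text{and on}\qquad\overline B_{r/2}\times\{t_*\}.
\]
By comparison, $u_k\le v$ in $\{|x|\ge r/2\}\times[0,t_*]$. Thus $u_k\le v$ everywhere at time $t_*$, and hence at all later times. Letting $r\to0$ and then $k\to\infty$ gives
\[
u_\infty(x,t)\le u_\infty(x,t+\tau)\quad\text{in }Q.
\]
At the points with $x=0$ and $t\le t_*$, this holds because the right side is infinite. For $x\ne0$ the inequality is strict, by the strong maximum principle.

It follows that $u_\infty(0,t)=\infty$ for every $t>0$. Taking $r=2|x|$ in \eqref{blow}, we also get, for every $t>0$,
\begin{equation}\label{exp}
u_\infty(x,t)\ge e^{a/8|x|^2}\quad\text{for all sufficiently small }x\ne0.
\end{equation}

\noindent
\emph{Step 3: The stationary limit.}
By \eqref{KO}, $U=\lim_{t\to\infty}u_\infty(\cdot,t)$ is locally bounded in $\R^N\setminus\{0\}$. Testing \eqref{eq} on $(T,T+1)$ with a function of $x$ and letting $T\to\infty$ shows that $U$ solves \eqref{stat}. By \eqref{exp}, $U$ satisfies \eqref{large} and is not integrable near $0$.

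Let $V$ be any solution of \eqref{stat} satisfying \eqref{large}. By \eqref{heat}, for each $k$ there are arbitrarily small spheres on which $u_k\le V$ at all times. Comparison outside these spheres gives $u_k\le V$ for $x\neq0$. Hence $U\le V$, and I is proved.

\medskip\noindent
\emph{Step 4: Radial potentials.}
Let $h$ be a nondecreasing function of $|x|$ and let $V$ solve \eqref{stat}. By \eqref{KO} with $\rho=|x|/2$, $V\to0$ at infinity.

For $N\ge2$ we show that $V$ is radial, by the classical reflection argument (cf.\ \cite{GNN}). Let $|e|=1$, $\mu>0$ and $H=\{x\cdot e>\mu\}$, and let $x^*$ be the reflection of $x$ in $\partial H$. For $x\in H$ we have $|x^*|\le|x|$. So $V^*(x)=V(x^*)$ is a supersolution of \eqref{stat} in $H\setminus\{2\mu e\}$. The function $(V-V^*)_+$ is therefore subharmonic there. It is bounded by $V$, so the point $2\mu e$ is removable, and it vanishes on $\partial H$ and at infinity. Thus $V\le V^*$ in $H$. Given $x\ne y$ with $|x|=|y|$, take $e=(x-y)/|x-y|$ and let $\mu\to0$. This gives $V(x)\le V(y)$, so $V$ is radial. For $N=1$ we treat the two half-lines separately, extending $V$ evenly from each.

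Now suppose that the radial solution $V=V(\rho)$ fails \eqref{large}, so that $V=O(\rho^{-N})$. Then $(\rho^{N-1}V')'=\rho^{N-1}hV^p$ is bounded near $0$. Hence $V'=O(\rho^{1-N})$, and $V$ is integrable near $0$. A nonintegrable solution therefore satisfies \eqref{large}, and it dominates $U$ by Step 3. \qed

\begin{remark}
In case II, \cite{SV} also describes $U$ as the limit of the increasing family of radial solutions of $-\Delta U_k+hU_k^p=k\delta_0$. This follows from the above. Since $hU_k^p\in L^1_{loc}$, we have $U_k'=O(\rho^{1-N})$. So $U_k\le U$ near $0$ by \eqref{exp}, and then everywhere by comparison. If $V=\lim U_k$ failed \eqref{large}, then $V$ and $hV^p$ would be locally integrable, and testing the equation for $U_k$ with a fixed function would bound $k$. Hence $V$ satisfies \eqref{large}, and $V=U$.
\end{remark}

\begin{remark}\label{sharp}
For the potential of Example \ref{ex} and small $t$, Lemma \ref{low} applies with $r^{2-\alpha}=4\lambda(p-1)t$ and $\ln k=r^{-\alpha}/(2(p-1))$. It gives $\ln u_\infty(0,t)\ge r^{-\alpha}/(4(p-1))$. Thus $\ln u_\infty(0,t)$ lies between two positive multiples of $t^{-\alpha/(2-\alpha)}$ as $t\to0$.
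\end{remark}

\end{document}
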